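\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The accuracy barrier for three-level schemes]{Stable three-level difference schemes, the accuracy barrier and the argument principle in a slit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1985 it was conjectured that a stable difference scheme for the equation $u_t=cu_x$ has order $p\le 2\min\{R,S\}$, where $R$ and $S$ are the numbers of stencil points downwind and upwind of the characteristic. This is a theorem for two time levels, and Jeltsch, Renaut and Smit proved it for a class of schemes with three levels. We show that the conjecture is false for three levels, even on convex stencils, and we determine the bound which replaces it. If the stencil reaches the characteristic on at least one of the two old levels, then $p\le\min\{4R-4,\,4S\}$. For every $R\ge2$ the order $4R-4$ is attained by stable implicit schemes, at all Courant numbers slightly below $R-1$. The upper bound comes from counting the zeros of a one-parameter family of holomorphic functions in a slit disc.
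\end{abstract}

\maketitle

\section{Introduction}

This article brings together three topics:
\begin{itemize}
\item the highest order which a stable difference scheme for the advection equation can have on a given stencil;
\item the zeros of a family of holomorphic functions attached to the scheme;
\item the freedom to prescribe finitely many Taylor coefficients of a polynomial without zeros in the unit disc.
\end{itemize}
The first topic supplies the problem. The second gives an upper bound for the order, and the third shows that this bound is exact.

\medskip
\noindent{\it Motivation.}
The Courant--Friedrichs--Lewy condition requires the stencil of a convergent scheme to have a point on each side of the characteristic through the update point. The {\it Jeltsch--Smit conjecture} is a quantitative form of this condition. It asserts that a stable scheme of order $p$ needs at least $p/2$ points on each side, that is,
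\begin{equation}\label{E:JS}
p\le 2\min\{R,S\}.
\end{equation}
We take the formulation from \cite{JRS}, where the conjecture is dated to 1985; see also \cite{J}, \cite{JS1}.

For two time levels, the bound is due to Iserles and Strang \cite{IS} and to Jeltsch and Smit \cite{JS1}. Its semi-discrete counterpart is the theorem of Iserles \cite{I}. The proofs use the order stars of Wanner, Hairer and N{\o}rsett \cite{WHN}; see the book \cite{IN}.

With three levels the order star lies on a two-sheeted Riemann surface, and its topology is much harder to control. This case was studied in \cite{JS2} and \cite{JRS}. Jeltsch, Renaut and Smit \cite{JRS} proved (\ref{E:JS}) for a class of explicit and implicit three-level schemes of maximal accuracy. For general three-level schemes their argument depends on a further conjecture about the geometry of the order star. Branch points cause a similar difficulty for semi-discretizations of Hermite type, treated recently by Zeng \cite{Z1}, \cite{Z2}.

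We prove that (\ref{E:JS}) fails for three levels and that, under a mild condition on the stencil, the correct constant is $4$. The argument has three steps.

\medskip
\noindent{\it Step 1. From accuracy to zeros.}
A scheme has a characteristic polynomial $\Phi(z,w)$. If $\mu$ is the Courant number, then the order is $p$ when $\Phi(z,z^\mu)$ has a zero of multiplicity $p+1$ at $z=1$. We include this function in the family $\Phi(z,z^\mu/t)$, $0<t\le1$. By stability, the members with $t<1$ do not vanish on the unit circle. Thus the multiple zero splits, and about half of the resulting zeros enter the disc.

\medskip
\noindent{\it Step 2. From three levels to two.}
We count these zeros by the argument principle in the disc slit along the negative radius. Stability controls the argument on the circle. On the slit, the middle time level drops out of the imaginary part. What remains is a problem with two levels, whose order star is planar.

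\medskip
\noindent{\it Step 3. Schemes attaining the bound.}
We perturb the exact shift by an integer number of cells. The oldest level is represented by a single small coefficient. In the principal root of $\Phi$ this coefficient is divided by the symbol of the new level. That symbol must have no zeros in the disc, but we can still prescribe any finite part of its Taylor series, subject to a nonzero constant term. In this way one downwind point does the work of many.

\section{Preliminary discussion}

\subsection{The problem}

Precise definitions are given in Section \ref{S:notions}. A stencil with $R$ downwind and $S$ upwind points has $R+S+1$ points in all, and linear algebra alone gives $p\le R+S-1$. This estimate allows arbitrarily high order with few downwind points, provided there are many upwind ones. We ask how much of this freedom survives when the scheme has to be stable.

\medskip
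\noindent{\bf Problem.} {\it Find the highest order of a stable three-level scheme with $R$ downwind points.}

\subsection{Examples}

\noindent{\bf Example 1.}
The leapfrog scheme has $\Phi=w^2-\mu(z-z^{-1})w-1$. For $0<\mu<1/2$ it is stable, and $R=3$, $S=1$, $p=2$. Here (\ref{E:JS}) holds with equality.

\medskip
\noindent{\bf Example 2.}
Let $\mu=2-\varepsilon$ with $\varepsilon>0$ small, so that $z^\mu=z^2(1-\varepsilon\log z+\dots)$. Let $D_0$ be the symbol of the central difference formula of order $8$ for the first derivative, and put
$$
D(z)=D_0(z)-\frac{(z-1)^9}{280\,z^4}=\frac1{z^4}\Big(\frac1{140}-\frac{59}{840}\,z+\dots\Big).
$$
This is a dissipative approximation of $\log z$ of order $8$. The two-level scheme $w=z^2(1-\varepsilon D)$ uses the four downwind points $j=-2,-1,0,1$. Four is the number which (\ref{E:JS}) demands for order $8$.

\medskip
\noindent{\bf Example 3.}
Keep $\mu$ and $D$ from Example 2, and let
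$$
A(z)=140\Big(1+\frac{59}{60}\,z\Big)^{10}.
$$
This polynomial has no zeros in the closed unit disc, and $Az^4D=1+z^2C$ for a polynomial $C$. Consider
$$
\Phi=Aw^2-(Az^2-\varepsilon C)\,w+\varepsilon .
$$
One root of $\Phi$ is $O(\varepsilon)$. The other is $z^2(1-\varepsilon D)+O(\varepsilon^2)$, as in Example 2. However, there are now only three downwind points: $j=0,1$ on the middle level and $j=0$ on the oldest one. In Section \ref{S:examples} we correct the middle level by terms of size $\varepsilon^2$. This gives a stable scheme with $R=3$ and $p=8$.

\subsection{Remarks on the results}

In Example 3 the row of the oldest level stops short of the characteristic. This is possible only when the characteristic has crossed a grid column within two time steps. Our counterexamples are implicit and have Courant number greater than $1$. They are not of maximal accuracy for their stencils, so they are consistent with the theorems of \cite{JRS}.

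The mechanism of Example 3 can almost double the order allowed by (\ref{E:JS}). Theorem \ref{T:barrier} shows that nothing more can be gained, as long as one of the old rows reaches the characteristic. It does not assume that the scheme is explicit, that its accuracy is maximal, or that the stencil is convex.

\subsection{Plan of the article}

Section \ref{S:notions} fixes the notation. Section \ref{S:key} states Theorem \ref{T:key}, which bounds the number of zeros in the slit disc. In Section \ref{S:barrier} we derive from it the accuracy barrier, Theorem \ref{T:barrier}. Section \ref{S:examples} contains the construction of the extremal schemes, Theorem \ref{T:sharp}, and the solution of the Problem. Theorem \ref{T:key} is proved in Section \ref{S:proof}. The last section lists what is left open.

\section{Definitions and notation}\label{S:notions}

We write $\Delta$ for the open unit disc, $\T$ for its boundary, and
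$$\Omega=\Delta\setminus(-1,0]$$
for the slit disc. The power $z^\mu$ always means the principal branch, extended by continuity to each edge of the slit.

A {\it three-level scheme} for $u_t=cu_x$ is a relation
\begin{equation}\label{E:scheme}
\sum_{l=0}^{2}\ \sum_{j=-r_l}^{s_l}a_{lj}\,u^{n-l}_{m+j}=0
\end{equation}
with real coefficients and integers $r_l,s_l\ge0$. Here $u^n_m$ approximates $u(m\Delta x,n\Delta t)$. The set of pairs $(l,j)$ in (\ref{E:scheme}) is the {\it stencil}, and $(0,0)$ is the {\it update point}. The stencil is {\it convex} if it contains all lattice points of its convex hull. The scheme is {\it explicit} if $r_0=s_0=0$. We put
$$
a_l(z)=\sum_j a_{lj}z^j,\qquad \Phi(z,w)=a_0(z)w^2+a_1(z)w+a_2(z).
$$

The {\it Courant number} is $\mu=c\Delta t/\Delta x$. We assume throughout that
$$2\mu\notin\mathbb Z .$$
Then the numbers $j-l\mu$, $l=0,1,2$, $j\in\mathbb Z$, are all distinct. For $2\mu\in\mathbb Z$ the relation $w^2=z^{2\mu}$ is exact, so there is no barrier to look for.

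\begin{Definition}
The scheme is {\it stable} if the following two conditions hold.

(S1) The function $a_0$ has no zeros on $\T$, and its winding number along $\T$ is $0$.

(S2) For every $z\in\T$ the roots $w_1,w_2$ of $\Phi(z,\cdot)$ lie in $\overline\Delta$, and the roots on $\T$ are simple.
\end{Definition}

Condition (S2) is the von Neumann root condition. Condition (S1) is the usual normalization of an implicit scheme \cite{IS}, \cite{JS1}. It says that $z^{r_0}a_0$ has exactly $r_0$ zeros in $\Delta$ and none on $\T$, and it determines which point of the new level is the update point.

\begin{Definition}
The scheme has {\it order} $p$ if $\Phi(z,z^\mu)$ has a zero of multiplicity exactly $p+1$ at $z=1$.
\end{Definition}

We consider only consistent schemes, $p\ge1$. The order is finite, since $\Phi(z,z^\mu)$ is a nontrivial linear combination of distinct powers of $z$.

The characteristic through the update point is the line $j=l\mu$. Let $R_l$ and $S_l$ be the numbers of stencil points of level $l$ with $j<l\mu$ and with $j>l\mu$, respectively, and set
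$$R=R_0+R_1+R_2,\qquad S=S_0+S_1+S_2 .$$
For $\mu>0$ these are the numbers of {\it downwind} and {\it upwind} points, and
\begin{equation}\label{E:R}
R_0=r_0,\quad R_1=r_1+1+\min\{s_1,\fl\mu\},\quad R_2=r_2+1+\min\{s_2,\fl{2\mu}\}.
\end{equation}
In particular, $R\ge2$. The reflection $j\mapsto-j$ replaces $\mu$ by $-\mu$ and interchanges $r_l$ with $s_l$ and $R_l$ with $S_l$. It preserves stability and order.

\begin{Definition}\label{D:reach}
Let $\mu>0$. The stencil {\it reaches the characteristic} if
$$s_1\ge\fl\mu\quad\text{or}\quad s_2\ge\fl{2\mu}.$$
\end{Definition}

This holds whenever one of the old levels has an upwind point. It also holds for every stencil when $\mu<1$.

\section{The key theorem. Zeros in the slit disc}\label{S:key}

For $0<t\le1$ we define
\begin{equation}\label{E:F}
F_t(z)=a_0(z)z^{\mu}+t\,a_1(z)+t^2a_2(z)z^{-\mu}.
\end{equation}
In terms of the roots of $\Phi$,
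\begin{equation}\label{E:factor}
F_t(z)=a_0(z)z^\mu\,(1-tw_1z^{-\mu})(1-tw_2z^{-\mu}).
\end{equation}
In the following theorem $\mu$ may have either sign.

\begin{theorem}\label{T:key}
Let the scheme (\ref{E:scheme}) be stable, and put
$$
\ell=\max\{r_0-\mu,\ r_1,\ r_2+\mu\},\qquad
M=\fl\mu+1+\fl\ell+r_0+R_2 .
$$
Then for every $t\in(0,1)$ the function $F_t$ has at most $M$ zeros in $\Omega$, counted with multiplicity.
\end{theorem}

\begin{Remark}
The terms of $M$ correspond to the parts of the boundary of $\Omega$. The unit circle contributes $\fl\mu+1$, the origin $\fl\ell$, and the slit $r_0+R_2$. The lengths $s_0$ and $s_1$ do not appear.
\end{Remark}

\section{Upper bounds for the order}\label{S:barrier}

\subsection{Splitting of the multiple zero}

The next lemma is a perturbation argument of the kind familiar from the stability theory of boundary conditions \cite{GKS}.

\begin{Lemma}\label{L:split}
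A stable scheme has order $p\le2M$.
\end{Lemma}

\begin{proof}
By consistency and (S2), $w=1$ is a simple root of $\Phi(1,\cdot)$. Let $w_1(z)$ be the holomorphic branch with $w_1(1)=1$, and put $\psi=w_1z^{-\mu}$. The other factors in (\ref{E:factor}) do not vanish at $z=1$, $t=1$. Hence
$$
\psi(e^{i\theta})=1+k\theta^{p+1}+O(\theta^{p+2}),\qquad k\ne0 .
$$
Since $|\psi|\le1$ on $\T$, we have $\Re(k\theta^{p+1})\le0$ for all real $\theta$.

As $t\uparrow1$, the equation $\psi(e^{i\theta})=1/t$ has $p+1$ solutions
$$
\theta=(1/t-1)^{1/(p+1)}\big(\omega+o(1)\big),\qquad k\omega^{p+1}=1 .
$$
None of the numbers $\omega$ is real. They are equally spaced on a circle centred at $0$, so at least $\fl{(p+1)/2}$ of them lie in the upper half-plane. For $t$ close to $1$ the corresponding points $z=e^{i\theta}$ are distinct zeros of $F_t$ in $\Omega$. Theorem \ref{T:key} gives $\fl{(p+1)/2}\le M$, and so $p\le 2M$.
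\end{proof}

\subsection{The barrier}

\begin{theorem}\label{T:barrier}
Let $\mu>0$, and let a stable three-level scheme have order $p$. Then $p\le4S$. If the stencil reaches the characteristic, then also
$$p\le4R-4 .$$
\end{theorem}

\begin{proof}
We begin with the second inequality. We have
$$
\fl\ell=\max\{r_0-\fl\mu-1,\ r_1,\ r_2+\fl\mu\},\qquad
M=R+(\fl\mu+1-R_1)+\fl\ell .
$$
If $s_1\ge\fl\mu$, then (\ref{E:R}) gives $\fl\mu+1-R_1\le0$ and
$$R-2\ge r_0+r_1+r_2+\fl\mu\ge\fl\ell .$$
If $s_2\ge\fl{2\mu}$, then (\ref{E:R}) gives $\fl\mu+1-R_1\le\fl\mu$ and
$$R-2\ge r_0+r_1+r_2+2\fl\mu\ge\fl\mu+\fl\ell .$$
In both cases $M\le2R-2$, and Lemma \ref{L:split} yields $p\le4R-4$.

For the first inequality we apply Lemma \ref{L:split} to the reflected scheme. Since $\fl{-\mu}+1=-\fl\mu$, its constant $M$ equals
$$
s_0+S_2+\max\{s_0,\ s_1-\fl\mu,\ s_2-2\fl\mu-1\}.
$$
Here $s_0=S_0$, $s_1-\fl\mu\le S_1$, and $s_2-2\fl\mu-1\le s_2-\fl{2\mu}\le S_2$. Thus this constant is at most $2S$, and $p\le4S$.
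\end{proof}

\begin{Remark}\label{R:explicit}
The first inequality shows that $S\ge1$. In an explicit scheme all upwind points belong to the old levels, so the stencil reaches the characteristic. Therefore both inequalities hold for all stable explicit schemes, and for all stable schemes with $0<\mu<1$.
\end{Remark}

\section{Schemes of order $4R-4$}\label{S:examples}

\begin{theorem}\label{T:sharp}
For every integer $b\ge1$ there is $\varepsilon_0>0$ with the following property. For each $\mu\in(b-\varepsilon_0,b)$ there is a stable three-level scheme whose stencil is convex and reaches the characteristic, and for which
$$R=b+1,\qquad S>4b,\qquad p=4b .$$
The coefficients depend real-analytically on $\mu$. One root of $\Phi(z,\cdot)$ has modulus less than $1$ for all $z\in\T$, and the other has modulus less than $1$ for all $z\in\T\setminus\{1\}$.
\end{theorem}

\subsection{Two auxiliary polynomials}

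\begin{Lemma}\label{L:D}
There is a real polynomial $N$ with $N(0)\neq0$ such that $D=z^{-2b}N$ satisfies
$$
D(z)-\log z=O\big((z-1)^{4b+1}\big),\qquad
\Re D(e^{i\theta})=\frac\gamma2\Big(2\sin\frac\theta2\Big)^{4b+2}
$$
for some $\gamma>0$.
\end{Lemma}

\begin{proof}
Let $z^{2b}D_0(z)$ be the Taylor polynomial of degree $4b$ of $z^{2b}\log z$ at $z=1$. Then $D_0$ is the only Laurent polynomial with exponents in $[-2b,2b]$ that equals $\log z+O((z-1)^{4b+1})$. By uniqueness $D_0(1/z)=-D_0(z)$, so $\Re D_0=0$ on $\T$. Put
$$D=D_0-\gamma z^{-2b}(z-1)^{4b+1}.$$
For $z=e^{i\theta}$ we have $z^{-2b}(z-1)^{4b+1}=ie^{i\theta/2}(2\sin\frac\theta2)^{4b+1}$, which gives the formula for $\Re D$. Finally, $N(0)\ne0$ for all but one value of $\gamma$.
\end{proof}

\begin{Lemma}\label{L:A}
There are real polynomials $A$ and $C$ such that $A$ has no zeros in $\overline\Delta$, $\deg A\ge2b$, and
\begin{equation}\label{E:AC}
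AN=1+z^bC .
\end{equation}
\end{Lemma}

\begin{proof}
Let $T$ be the Taylor polynomial of degree $b-1$ of $-\log(N/N(0))$ at $0$. Then $T(0)=0$. For $k\ge b$ the polynomial
$$A_k=\frac1{N(0)}\sum_{i=0}^k\frac{T^i}{i!}$$
satisfies $A_kN=1+O(z^b)$. As $k\to\infty$, the $A_k$ converge uniformly on $\overline\Delta$ to $e^T/N(0)$, which has no zeros. So we may take $A=(1+\frac12z^{2b})A_k$ with $k$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}}

Write $\mu=b-\varepsilon$. All constants below may depend on $b$, $N$ and $A$, but not on $\varepsilon$ or $z$.

\medskip
\noindent{\it The scheme and its order.}
By (\ref{E:AC}) we have $C+z^{-b}=Az^bD$. Expanding in $\varepsilon$, we get
\begin{equation}\label{E:G}
Az^{\mu}-Az^b+\varepsilon C+\varepsilon z^{-\mu}
=\varepsilon Az^b(D-\log z)+\varepsilon^2G(z,\varepsilon).
\end{equation}
The function $G$ is holomorphic near $(1,0)$ and real for real arguments. Let $K(z,\varepsilon)$ be the Taylor polynomial of degree $4b+1$ of $G(\cdot,\varepsilon)$ at $z=1$. Define
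\begin{equation}\label{E:Phi}
\Phi(z,w)=Aw^2-\big(Az^b-\varepsilon C+\varepsilon^2K\big)w+\varepsilon .
\end{equation}
Then (\ref{E:G}) gives, near $z=1$,
\begin{equation}\label{E:error}
z^{-\mu}\Phi(z,z^\mu)=\varepsilon Az^b(D-\log z)+O\big(\varepsilon^2|z-1|^{4b+2}\big).
\end{equation}
By Lemma \ref{L:D}, $p\ge4b$.

\medskip
\noindent{\it The stencil.}
All three coefficients in (\ref{E:Phi}) are polynomials in $z$, and the last one is constant. Thus
$$r_0=r_1=r_2=s_2=0,\qquad s_0=\deg A,\qquad s_1=\deg a_1 .$$
For small $\varepsilon$ we have $s_1\ge s_0+b$. Hence the stencil is convex and reaches the characteristic. Its downwind points are $j=0,\dots,b-1$ on level $1$ and $j=0$ on level $2$, so $R=b+1$. Also $S=s_0+s_1-b+1\ge2s_0+1>4b$.

\medskip
\noindent{\it Stability.}
Condition (S1) holds because $A$ has no zeros in $\overline\Delta$. For $\varepsilon=0$ the roots of $\Phi$ are $z^b$ and $0$, and they are distinct near $\T$. So for small $\varepsilon$ the roots $w_1$, $w_2$ are distinct and holomorphic in $(z,\varepsilon)$ near $\T\times\{0\}$, with $w_2=O(\varepsilon)$. At $\varepsilon=0$, $w=z^b$ we have
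$$\Phi_w=Az^b,\qquad \Phi_\varepsilon=z^bC+1=Az^{2b}D .$$
Therefore, uniformly on $\T$,
\begin{equation}\label{E:w1}
w_1=z^b(1-\varepsilon D)+O(\varepsilon^2).
\end{equation}

Near $z=1$ we need a finer estimate, since $\Re D$ vanishes there. The left side of (\ref{E:error}) equals $A(1-w_1z^{-\mu})(z^\mu-w_2)$. Hence there is $\theta_0>0$, independent of $\varepsilon$, such that for $z=e^{i\theta}$, $|\theta|\le\theta_0$,
$$
X:=1-w_1z^{-\mu}=\varepsilon(D-\log z)\,V+O(\varepsilon^2\theta^{4b+2}),\qquad
V=\frac{z^b}{z^\mu-w_2}.
$$
The function $V$ is holomorphic in $(z,\varepsilon)$, equals $1$ for $\varepsilon=0$, and is real for $z=1$ and real $\varepsilon$. Thus $\Re V=1+O(\varepsilon)$ and $\Im V=O(\varepsilon|\theta|)$. Moreover,
$$\Re(D-\log z)=\Re D,\qquad D-\log z=O(|\theta|^{4b+1}).$$
It follows that
$$
|w_1|^2=1-2\Re X+|X|^2=1-2\varepsilon\Re D+O(\varepsilon^2\theta^{4b+2}).
$$
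By Lemma \ref{L:D}, $\Re D$ is bounded below by a positive multiple of $\theta^{4b+2}$. So for small $\varepsilon$ we have $|w_1|<1$ when $0<|\theta|\le\theta_0$, and $w_1(1)=1$. On the rest of the circle $\Re D$ has a positive lower bound, and (\ref{E:w1}) gives $|w_1|<1$ for small $\varepsilon$. This proves (S2).

Finally, Theorem \ref{T:barrier} gives $p\le4R-4=4b$. Hence $p=4b$. \qed

\subsection{Solution of the Problem}

\begin{Corollary}\label{C:main}
(a) The bound $p\le2\min\{R,S\}$ is false for stable three-level schemes on convex stencils. It fails for every $R\ge3$, on an open interval of Courant numbers.

(b) For every $R\ge2$, the highest order of a stable three-level scheme with $R$ downwind points, whose stencil reaches the characteristic, is exactly $4R-4$.

(c) For stencils that reach the characteristic, stability implies $p\le4\min\{R,S\}$, and the constant $4$ cannot be decreased.
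\end{Corollary}

\begin{proof}
The schemes of Theorem \ref{T:sharp} have $\min\{R,S\}=R$ and $p=4R-4$. This exceeds $2R$ when $R\ge3$. The upper bounds are those of Theorem \ref{T:barrier}.
\end{proof}

\section{Proof of Theorem \ref{T:key}}\label{S:proof}

We estimate the change of the argument along the slit by the number of sign changes of the imaginary part. This device is due to Petrov \cite{P}, who used it for elliptic integrals. The sign changes are counted first.

\subsection{The order star of two levels}

The following lemma adapts the order star count of \cite{WHN}, \cite{IS}, \cite{JS1}. There it is applied to a multiple zero on the unit circle, whereas we need it for arbitrary points of a radius.

\begin{Lemma}\label{L:two}
Let $\nu\in\mathbb R\setminus\mathbb Z$, and let $\alpha,\beta$ be real Laurent polynomials with $|\beta|<|\alpha|$ on $\T$. Suppose that $\alpha$ has winding number $0$ along $\T$, that its exponents are at least $-r_0$, and that the exponents of $\beta$ lie in $[-r_2,s_2]$, where $r_0,r_2,s_2\ge0$. Then the number $Z$ of sign changes of $\alpha(x)x^\nu-\beta(x)$ on $(0,1)$ satisfies
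$$
Z\le r_0+\#\{j\in\mathbb Z:\ -r_2\le j\le s_2,\ j<\nu\}.
$$
\end{Lemma}

\begin{proof}
The assertion is equivalent to the pair of inequalities
\begin{equation}\label{E:two}
Z\le r_0+r_2+s_2+1,\qquad Z\le r_0+\max\{0,\ r_2+\ce\nu\}.
\end{equation}
A small perturbation of $\beta$ does not decrease $Z$. After adding a small constant to $\beta$, we may assume that $\beta\not\equiv0$ and that $\alpha,\beta$ have no common zeros in $\mathbb C\setminus\{0\}$. Put $f=\beta/\alpha$. Every sign change then occurs at a solution of
\begin{equation}\label{E:cross}
f(x)=x^\nu,\qquad 0<x<1 .
\end{equation}

Let $P$ and $Q$ be the numbers of poles and zeros of $f$ in $\Delta\setminus\{0\}$, with multiplicity. Let $e$ be the order of $f$ at $0$, and put $\kappa=\nu-e\notin\mathbb Z$. Since the winding number of $\alpha$ is $0$, the order of $\alpha$ at the origin is $-P$. Hence $e\ge P-r_2$, and
\begin{equation}\label{E:PQ}
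P\le r_0,\qquad Q\le r_2+s_2,\qquad P+\ce\kappa\le r_2+\ce\nu .
\end{equation}

\medskip
\noindent{\it The level curves.}
Consider
$$h(z)=\log|f(z)|-\nu\log|z| .$$
This function is harmonic except at $0$ and at the zeros and poles of $f$. It is negative on $\T$, and $h=\kappa\log(1/|z|)+O(1)$ near $0$. Its critical points are the zeros of the rational function $f'/f-\nu/z$, which is not identically zero. Multiplying $\beta$ by a constant close to $1$, we may assume that $0$ is a regular value of $h$. Then $\Gamma=\{z\in\Delta:h(z)=0\}$ is a finite union of disjoint smooth Jordan curves.

For a curve $\sigma\subset\Gamma$ define its {\it flux}
$$\varphi(\sigma)=\frac1{2\pi}\int_\sigma|\nabla h|\,ds>0 .$$
Call $\sigma$ {\it essential} if it surrounds $0$. Let $P_\sigma,Q_\sigma$ count the poles and zeros of $f$ inside $\sigma$, other than $0$. Green's formula, with the outward normal, gives
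\begin{equation}\label{E:green}
\frac1{2\pi}\int_\sigma\frac{\partial h}{\partial n}\,ds=
\begin{cases}
Q_\sigma-P_\sigma-\kappa&\text{if $\sigma$ is essential,}\\
Q_\sigma-P_\sigma&\text{otherwise.}
\end{cases}
\end{equation}
The left side is $\pm\varphi(\sigma)$. So the flux of an inessential curve is a positive integer.

Let $c(\sigma)$ be the number of solutions of (\ref{E:cross}) on $\sigma$. Then $Z\le\sum_\sigma c(\sigma)$. We claim that
\begin{equation}\label{E:c}
c(\sigma)\le1\ \text{ if $\sigma$ is essential},\qquad
c(\sigma)\le\varphi(\sigma)\ \text{ otherwise.}
\end{equation}
The set $\Gamma$ is symmetric under conjugation. Hence a curve $\sigma$ which meets $(0,1)$ is itself symmetric. It has exactly two real points, and its interior meets the real axis in the interval between them. If $\sigma$ is essential, only one of these points is positive. Otherwise both are positive, so $\sigma\subset\Omega$. In this case $fz^{-\nu}$ has modulus $1$ on $\sigma$, and its argument is strictly monotone with total change $2\pi\varphi(\sigma)$. It therefore takes the value $1$ exactly $\varphi(\sigma)$ times. This proves (\ref{E:c}).

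Each component of $\Delta\setminus\Gamma$ is positive or negative, according to the sign of $h$. The one adjacent to $\T$ is negative. For any other component $U$, let $n(U)$ be the number of poles of $f$ in $U\setminus\{0\}$ if $U$ is positive, and the number of zeros if $U$ is negative. The outward derivative of $h$ has constant sign on $\partial U$, so
\begin{equation}\label{E:U}
\sum_{\sigma\subset\partial U}\varphi(\sigma)=
\begin{cases}
n(U)+|\kappa|&\text{if }0\in U,\\
n(U)&\text{if }0\notin U .
\end{cases}
\end{equation}

\medskip
\noindent{\it The first inequality in (\ref{E:two}).}
Each curve $\sigma$ is the outer boundary of exactly one component $U$. If $0\notin U$, then $n(U)$ is an integer and $n(U)\ge\varphi(\sigma)>0$. Thus $c(\sigma)\le n(U)$ in both cases of (\ref{E:c}). If $0\in U$, then $\sigma$ is essential and $c(\sigma)\le1$. Summing, we obtain $Z\le P+Q+1$, and (\ref{E:PQ}) applies.

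\medskip
\noindent{\it The second inequality in (\ref{E:two}).}
Each curve lies on the boundary of exactly one positive component $U$. Write $c(U)$ for the sum of $c(\sigma)$ over $\sigma\subset\partial U$. There are three possibilities.

(i) No curve of $\partial U$ is essential. Then $0\notin U$, and $c(U)\le n(U)$ by (\ref{E:c}) and (\ref{E:U}).

(ii) The outer curve is essential and $0\notin U$. We call such a component a {\it ring}. Exactly two curves of $\partial U$ are essential. The total flux of the others is an integer smaller than $n(U)$. Hence $n(U)\ge1$ and $c(U)\le n(U)+1$.

(iii) $0\in U$, which happens exactly when $\kappa>0$. Only the outer curve is essential. The total flux of the others is an integer smaller than $n(U)+\kappa$. Hence $c(U)\le n(U)+\ce\kappa$.

Let $B$ be the number of rings. If $\kappa>0$, then $B\le P$, and
$$Z\le P+B+\ce\kappa\le P+(P+\ce\kappa).$$
If $\kappa<0$, then $Z\le P+B$. Suppose that $B\ge1$, and let $\sigma$ be the outer curve of the innermost ring. The outward derivative of $h$ is negative on $\sigma$. By (\ref{E:green}), $P_\sigma>-\kappa$, that is, $P_\sigma\ge1-\ce\kappa$. The other $B-1$ rings lie outside $\sigma$, and each contains a pole. Hence $P\ge(1-\ce\kappa)+(B-1)$, or $B\le P+\ce\kappa$.

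In all cases $Z\le P+\max\{0,P+\ce\kappa\}$, and (\ref{E:PQ}) completes the proof.
\end{proof}

\subsection{The argument on the unit circle}

From now on the scheme is stable and $t\in(0,1)$ is fixed. Changing the sign of $\Phi$ if necessary, we assume that $a_0(1)>0$. On the upper edge of the slit, (\ref{E:F}) gives
\begin{equation}\label{E:J}
\Im F_t(xe^{i\pi})=x^{-\mu}J(x)\sin\pi\mu,\qquad
J(x)=a_0(-x)x^{2\mu}-t^2a_2(-x).
\end{equation}
The middle level does not appear in this formula.

\begin{Lemma}\label{L:circle}
The function $F_t(e^{i\theta})$ has no zeros for $|\theta|\le\pi$, and $F_t(1)>0$. Its continuous argument, taken to be $0$ at $\theta=0$, lies in the open interval $(\pi\fl\mu,\pi\fl\mu+\pi)$ at $\theta=\pi$. Moreover, $J(1)>0$.
\end{Lemma}

\begin{proof}
By (S2), the last two factors in (\ref{E:factor}) have positive real part on $\T$. So $F_t$ does not vanish there. The sum of the principal arguments of these two factors is continuous in $\theta$ and has absolute value less than $\pi$. At $\theta=0$ this sum is $0$, because the roots are real or conjugate. In particular, $F_t(1)>0$.

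The function $a_0$ has real coefficients and winding number $0$. Hence its argument has increment $0$ along the upper semicircle, and $a_0(-1)>0$. Consequently the argument of $F_t$ at $\theta=\pi$ differs from $\pi\mu$ by less than $\pi$.

Since $|a_2/a_0|=|w_1w_2|\le1$ on $\T$, we have $J(1)>0$. By (\ref{E:J}), the imaginary part of $F_t(e^{i\pi})$ has the sign of $\sin\pi\mu$. Thus the argument lies in an interval $(\pi k,\pi k+\pi)$ with $k\equiv\fl\mu\pmod 2$. Only the interval with $k=\fl\mu$ comes within distance $\pi$ of $\pi\mu$.
\end{proof}

\subsection{Completion of the proof}

Apply Lemma \ref{L:two} with $\nu=2\mu$, $\alpha(z)=a_0(-z)$ and $\beta(z)=t^2a_2(-z)$. It shows that $J$ changes sign at most $r_0+R_2$ times on $(0,1)$.

Suppose that $F_t$ has at least $m$ zeros in $\Omega$. We must show that $m\le M$. The function $J$ is a nonzero finite combination of real powers of $x$, so it has finitely many zeros in $(0,1]$. We can therefore choose an arbitrarily small real number $\eta$ such that
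$$F=F_t+\eta$$
has no zeros on the edges of the slit. For small $\eta$, the function $F$ still has at least $m$ zeros in $\Omega$, by Rouch\'e's theorem, and it satisfies the conclusions of Lemma \ref{L:circle}. Its imaginary part on the slit is still given by (\ref{E:J}).

By (\ref{E:F}), $F$ is a nonzero finite combination of real powers of $z$ with exponents at least $-\ell$. Hence, uniformly for $|\arg z|\le\pi$,
\begin{equation}\label{E:origin}
F(z)=c_0z^{-\ell'}(1+o(1)),\qquad z\to0,
\end{equation}
with $c_0\ne0$ and $\ell'\le\ell$. For small $\delta>0$, all zeros of $F$ in $\Omega$ lie in $\Omega_\delta=\Omega\cap\{|z|>\delta\}$, and there are none on its boundary.

Since $F(\bar z)=\overline{F(z)}$, the number of these zeros equals $1/\pi$ times the increment of $\arg F$ along the upper half of $\partial\Omega_\delta$. This path has three parts.

1) The upper unit semicircle, from $1$ to $-1$. By Lemma \ref{L:circle}, the argument starts at $0$ and ends below $\pi(\fl\mu+1)$.

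2) The upper edge of the slit, from $-1$ to $-\delta$. Here the argument can cross a multiple of $\pi$ only where $J$ changes sign. So it ends at a value not exceeding $\pi(\fl\mu+1+r_0+R_2)$.

3) The upper semicircle of radius $\delta$, from $-\delta$ to $\delta$. By (\ref{E:origin}), the increment is $\pi\ell'+o(1)$ as $\delta\to0$.

Letting $\delta\to0$, we obtain
$$m\le\fl\mu+1+r_0+R_2+\ell .$$
Since $m$ is an integer, $m\le M$. Theorem \ref{T:key} is proved. \qed

\section{Concluding remarks}

Theorem \ref{T:barrier} leaves out one type of stencil, in which both old rows stop short of the characteristic. By Remark \ref{R:explicit}, such a stable scheme is implicit and has $\mu>1$. For it we still have $p\le4S$. Extending the middle row by zero coefficients gives also $p\le4(R+\fl\mu)-4$. We do not know whether the term $\fl\mu$ can be removed.

Corollary \ref{C:main} gives the best bound in terms of $R$ alone, with the Courant number left free. For a prescribed $\mu$ a smaller bound may hold. In particular, our counterexamples say nothing against (\ref{E:JS}) for $\mu<1$. It would be interesting to find the infimum of the Courant numbers at which (\ref{E:JS}) fails for three levels. By Theorem \ref{T:sharp}, it is less than $2$.

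\end{document}
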